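\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Galg}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Uscr}{\mathscr{U}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\Acal}{\mathcal{A}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{conj}{Conjecture}
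\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Eigenvarieties for odd orthogonal groups\\ and Selmer groups of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the central Bloch--Kato Selmer groups of regular algebraic cuspidal representations of symplectic type of $\GL_{2n}$ over a totally real field, when the level is fixed and the weight varies.
Every such representation coming from a definite orthogonal group split at the finite places is shown to be a $p$-adic limit of representations of the same level whose Selmer group has image of dimension $0$ in local cohomology at $p$, and also of representations for which this image has dimension $1$.
If localization at $p$ is injective for the initial representation, the approximating Selmer groups have dimension exactly $0$, resp.\ $1$.
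The proof changes the refinement at non-classical points of the eigenvariety. It uses no Euler system and no auxiliary ramification.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$ and $p$ an odd prime which splits completely in $F$. Fix an isomorphism $\Qpbar\simeq\mathbb{C}$.
Let $n\geq 1$, and suppose that $d$ is even or that $n\equiv 0,3 \bmod 4$.
There is then an inner form $\Galg$ of $\SO_{2n+1}/F$ which is compact at every real place and split at every finite place.
Fix a compact open subgroup $K^p$ of $\Galg(\A_{F,f}^{p})$.
Let $\Acal(K^p)$ be the set of cuspidal representations $\Pi$ of $\GL_{2n}(\A_F)$ which are unramified above $p$ and are transfers of automorphic representations of $\Galg$ with non-zero $K^p$-invariants.
Any regular algebraic cuspidal $\Pi$ of symplectic type, unramified above $p$, belongs to $\Acal(K^p)$ for some $K^p$.

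To $\Pi$ is attached a semisimple representation $V_\Pi$ of $G_F$ of dimension $2n$ over $\Qpbar$, which we normalize so that $V_\Pi\simeq V_\Pi^\vee(1)$.
The Bloch--Kato conjecture identifies the dimension of the Selmer group $H^1_f(F,V_\Pi)$ with the order of vanishing of $L(s,\Pi)$ at the centre.
The minimalist conjecture predicts that in a natural family, such as $\Acal(K^p)$, this dimension is almost always $0$ or $1$. For Hida families of modular forms this is a conjecture of Greenberg \cite{Gre}.
We consider the following $p$-adic form of the prediction. Here $\Pi'\equiv\Pi \bmod p^N$ means that $\Tr V_{\Pi'}(g)\equiv \Tr V_\Pi(g) \bmod p^N$ for all $g\in G_F$.

\begin{conj}
Let $\Pi\in\Acal(K^p)$. For any $N\geq 1$ and $r\in\{0,1\}$ there is $\Pi'\in\Acal(K^p)$ such that $\Pi'\equiv\Pi\bmod p^N$ and $\dim H^1_f(F,V_{\Pi'})=r$.
\end{conj}

For $n=1$, Selmer groups in families of varying weight can be bounded with Euler systems \cite{Kato,How}.
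In higher rank one has the semicontinuity of Selmer ranks in $p$-adic families \cite{Bel,Pot}, results on their parity \cite{PX}, and upper bounds which assume the non-vanishing of an $L$-value or of a cycle, such as those of \cite{LTXZZ}.
The usual way to lower a Selmer rank is to twist \cite{MR} or to raise the level \cite{BD,Zha} at primes supplied by the Chebotarev theorem, which is impossible when the level is fixed.
We know of no earlier result, valid in all ranks, which lowers Selmer ranks at a fixed level.

Let $H^1_\str(F,V)$ denote the kernel of $\loc_p:H^1_f(F,V)\to\bigoplus_{v|p}H^1_f(F_v,V)$. For $V=V_\Pi$ the target has dimension $nd$.

\begin{theointro}[Theorem \ref{theo:main}]\label{theo:A}
Let $\Pi\in\Acal(K^p)$, $N\geq1$ and $r\in\{0,1\}$. There are infinitely many $\Pi'\in\Acal(K^p)$ such that:
\begin{itemize}
\item $\Pi'\equiv\Pi\bmod p^N$ and $V_{\Pi'}$ is irreducible;
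\item $\dim H^1_f(F,V_{\Pi'})=r+\dim H^1_\str(F,V_{\Pi'})$;
\item $\dim H^1_\str(F,V_{\Pi'})\leq\dim H^1_\str(F,V_{\Pi})$.
\end{itemize}
In particular the conjecture holds for every $\Pi$ such that $\loc_p$ is injective on $H^1_f(F,V_\Pi)$.
\end{theointro}

Nothing is assumed about ordinarity, the residual representation, or the irreducibility of $V_\Pi$.
We do not prove the conjecture for every $\Pi$, because the method cannot remove classes which are locally trivial at $p$. Nor do we obtain a statement about proportions.
The theorem does reduce the whole conjecture to the expected assertion that $\loc_p$ is never identically zero on a non-zero Selmer group: apply it with $r=0$, then apply it again to $\Pi'$.
In the following case there are no locally trivial classes.

\begin{theointro}[\S\ref{sub:levelone}]\label{theo:B}
Let $F=\Q$, $n\equiv0,3\bmod 4$ and $r\in\{0,1\}$.
\begin{enumerate}
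\item If $p$ is regular, there are infinitely many regular algebraic cuspidal $\Pi'$ on $\GL_{2n}/\Q$, of symplectic type and level one, with $V_{\Pi'}$ irreducible and $\dim H^1_f(\Q,V_{\Pi'})=r$.
\item If $p\in\{3,5,7\}$ and $f$ is any cuspidal eigenform for $\mathrm{SL}_2(\Z)$, these $\Pi'$ can be taken congruent to $\Sym^{2n-1}f$ modulo any given power of $p$.
\end{enumerate}
\end{theointro}

We explain the proof, beginning with an attempt that does not suffice.
The image of $\loc_p$ is the intersection of two Lagrangian subspaces of $\bigoplus_{v|p}H^1(F_v,V)$: the image $L$ of global cohomology, and the Bloch--Kato subspace $\Lambda$.
On the eigenvariety of $\Galg$, the space $\Lambda$ is interpolated by the cohomology of the first half of a triangulation.
One can pass from one family to another by changing the refinement at a classical point. This is the mechanism of the infinite fern \cite{GM,Che}, used by Bella\"iche--Chenevier \cite{BCsign} and Ta\"ibi \cite{Tai} to reach (almost) irreducible Galois representations.
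However, all non-critical refinements of a classical point give the same $\Lambda$, so nothing visibly forces $L\cap\Lambda$ to shrink.

We change the refinement instead at points where the difference of two consecutive Sen weights is a large integer, while no Sen weight is an integer.
Such points are not classical, but they are classical for a Levi subgroup of semisimple rank one, and therefore have a twin.
A triangulation gives a full flag in $\Lambda$, and we show that passing to the twin moves exactly one step of this flag.
The first $n-1$ simple reflections push a given class of $L\cap\Lambda$ to the top of the flag.
The last one, performed at a half-integral weight, replaces $\Lambda$ by a neighbouring Lagrangian and removes the class.
The linear algebra of this last step is that of \cite{MR,BD,Zha}, with $p$ itself in the role of the auxiliary prime. In rank two, the two Lagrangian lines of local cohomology are the subject of \cite{BKNO}.

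We end with notation. We have $v_p(p)=1$ and $|p|=p^{-1}$.
The identity character of $\Qp^\times$ is written $z$, and the cyclotomic character is $\epsilon=z|z|$.
The weight of a character of $\Qp^\times$ is its derivative at $1$, so that $\epsilon$ has Hodge--Tate weight $1$.
We write $\Rob$ for the Robba ring and $\Rob(\eta)$ for the $(\varphi,\Gamma)$-module of rank one attached to $\eta$.
Coefficient fields are finite extensions of $\Qp$, enlarged whenever necessary.

\section{Results used from the endoscopic classification}\label{sec:arthur}

Fix a finite set $S$ of finite places of $F$, containing those above $p$, outside which $K^p$ is hyperspecial. Let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity.

Arthur's multiplicity formula \cite{Art} is proved for $\Galg$ in \cite{Tai2}. We use these works as published, and so depend on what they depend on, including the twisted weighted fundamental lemma.
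Together with the properties of Galois representations collected in \cite[Theorem 2.1.1]{BLGGT}, they give the following.
\begin{itemize}
\item Every regular algebraic cuspidal $\Pi$ of symplectic type is the transfer of an automorphic representation of $\Galg$, which can be taken unramified wherever $\Pi$ is.
\item An automorphic representation $\pi$ of $\Galg$ with $K^p$-invariants has a semisimple representation $V_\pi\simeq V_\pi^\vee(1)$ of $G_{F,S}$, of dimension $2n$, matching its Satake parameters and its infinitesimal character. If $\pi_v$ is unramified, then so is the transfer of $\pi$ at $v$. If moreover $v|p$, then $V_\pi$ is crystalline at $v$, with Frobenius eigenvalues given by $\pi_v$.
\item If $V_\pi$ is irreducible, the transfer of $\pi$ is cuspidal, and $V_\pi$ is symplectic by \cite{BCsign}.
\item If $\Pi$ is cuspidal, $V_\Pi$ is pure of weight $-1$ at all finite places $w$. In particular $H^0(F_w,V_\Pi)=0$.
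\end{itemize}

Suppose that $V\simeq V^\vee(1)$ is a representation of $G_{F,S}$ with $H^0(F_w,V)=0$ for all $w\in S$.
Local duality and the Euler characteristic formula give $H^2(F_w,V)=0$ for $w\in S$, and $H^1(F_w,V)=0$ for $w\in S$ not above $p$.
Poitou--Tate duality then says that the image of
\[ H^1(G_{F,S},V)\longrightarrow\bigoplus_{v|p}H^1(F_v,V) \]
is its own orthogonal, and that the kernel is dual to $H^2(G_{F,S},V)$. In particular
\begin{equation}
\dim H^1_\str(F,V_\Pi)=\dim H^2(G_{F,S},V_\Pi)\qquad\text{for }\Pi\in\Acal(K^p). \tag{$*$}\label{eq:PT}
\end{equation}

\section{The eigenvariety for definite odd orthogonal groups}

\subsection{The eigenvariety}

Let $T\subset B$ be a split maximal torus and a Borel subgroup of $G_p=\prod_{v|p}\SO_{2n+1}(\Qp)$.
We use coordinates $t_{v,i}$ ($v|p$, $1\leq i\leq n$) on $T$ for which the simple roots are $\alpha_{v,i}=t_{v,i}/t_{v,i+1}$ for $i<n$ and $\alpha_{v,n}=t_{v,n}$.
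To a continuous character $\chi=(\chi_{v,i})$ of $T$ we attach, for each $v$, the $2n$ characters
\[ \delta_{v,i}=\chi_{v,i}\,z^{n+1-i}|z|^{i-n},\qquad \delta_{v,2n+1-i}=\epsilon\,\delta_{v,i}^{-1}\qquad(1\leq i\leq n). \]
We write $k_{v,a}$ for the weight of $\delta_{v,a}$, and $\sigma_{v,a}=v_p(\delta_{v,a}(p))$ for its slope. For all $1\leq i\leq n$,
\begin{equation}\label{eq:coroot}
\delta_{v,i}/\delta_{v,i+1}=(\chi\circ\alpha_{v,i}^\vee)\,z|z|^{-1}.
\end{equation}

Let $\mathcal{S}$ be the space of locally analytic vectors in the unitary Banach representation of $G_p$ on continuous $p$-adic functions on $\Galg(F)\backslash\Galg(\A_{F,f})/K^p$.
Let $\X$ be the reduced eigenvariety of \cite{Em2,Loe}. Its points are the pairs $x=(\lambda,\chi)$, where $\lambda$ is a system of Hecke eigenvalues away from $S$, such that Emerton's Jacquet module $J_B(\mathcal{S}[\lambda])$ contains a $T$-eigenvector of character $\chi$.
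Restricting $\chi$ to the maximal compact subgroup of $T$ gives a map $\kappa$ to the weight space $\W$.
We recall the standard properties of $\X$.
\begin{enumerate}
\item[(E1)] Each point has a basis of affinoid neighbourhoods $\Uscr$ such that $\kappa(\Uscr)$ is an open affinoid, and $\Uscr\to\kappa(\Uscr)$ is finite and surjective on each irreducible component (\cite[Proposition 4.2.36]{Em1} and \cite{Loe}; see the argument in \cite[\S3.1]{Tai}).
\item[(E2)] At each point, $\sigma_{v,1}+\dots+\sigma_{v,i}\geq0$ for $1\leq i\leq n$ \cite[Lemma 4.4.2]{Em1}.
\item[(E3)] Call $x$ \emph{very regular} if $\kappa(x)$ is algebraic and the integers $k_{v,i}-k_{v,i+1}$ ($1\leq i\leq n$) are large enough in terms of the slopes of $x$. Such a point comes from an automorphic representation $\pi$ of $\Galg$ \cite[Theorem 4.4.5]{Em1}. The valuations of the Satake parameters force $\pi_v$ to be an irreducible unramified principal series for $v|p$. They also force the refinement to be non-critical, so that $V_\pi$ has a unique triangulation at $v$ with parameters $\delta_{v,1},\dots,\delta_{v,2n}$ \cite[\S2.4]{BC}.
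\item[(E4)] The very regular points are Zariski dense, and the traces of their Galois representations interpolate to a continuous pseudocharacter of $G_{F,S}$ on $\X$ (as in \cite[\S7.5]{BC}). Thus each $x$ has a semisimple representation $V_x\simeq V_x^\vee(1)$, which depends only on $\lambda$. Its Sen weights at $v$ are $k_{v,1},\dots,k_{v,2n}$.
\item[(E5)] For each $x$ there is a representation with semisimplification $V_x$ which has, at each $v|p$, a triangulation with parameters $(\delta_{v,a}z^{m_{v,a}})_{1\leq a\leq 2n}$ for some integers $m_{v,a}$. This is \cite[Theorem 6.3.13]{KPX}, applied on the cover given by \cite[Lemma 7.8.11]{BC}.
\end{enumerate}

\subsection{Generic points and points on walls}

Let $\W^\circ\subset\W(\Qp)$ be the closure of the set of algebraic characters. It is isomorphic to $(\Z/(p-1)\Z\times\Zp)^{nd}$.
Let $\X^\circ=\kappa^{-1}(\W^\circ)\subset\X(\Qpbar)$, \emph{with its $p$-adic topology}.
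The slopes are locally constant on $\X^\circ$. By (E1), the map $\X^\circ\to\W^\circ$ is open, and the degree over $\Qp$ of the points of $\X^\circ$ is locally bounded.

\begin{defi}
A point $x\in\X^\circ$ is \emph{generic} if $1$ and the $k_{v,a}$ ($v|p$, $a\leq n$) are linearly independent over $\Q$.

Let $v|p$ and $1\leq i\leq n$, and let $h$ be a positive integer, assumed even if $i=n$. We say that $x$ has \emph{type $(v,i,h)$} if $k_{v,i}-k_{v,i+1}=h$, if this is up to a scalar the only $\Q$-linear relation between the above numbers, and if the smooth character
\[ \theta=z^{-h}\,\delta_{v,i}/\delta_{v,i+1} \]
is different from $1$ and $|z|^{\pm1}$.
\end{defi}

In both cases no Sen weight is an integer. For $i=n$ this is because $k_{v,n}=(h+1)/2$.

\begin{lemm}\label{lemm:dense}
Every neighbourhood of a point $x\in\X^\circ$ contains generic points, infinitely many very regular points, and, for each $(v,i)$, points of type $(v,i,h)$ with $h$ arbitrarily large. The very regular points are Zariski dense in each member of a basis of affinoid neighbourhoods of $x$.
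\end{lemm}
\begin{proof}
Since $\kappa$ is open it is enough to find suitable weights near $\kappa(x)$. They exist because $\Zp$ spans an infinite-dimensional $\Q$-vector space, large integers are dense in $\Z/(p-1)\Z\times\Zp$, and large even integers are dense in $\Zp$.
The condition on $\theta$ holds for large $h$ because $v_p(\theta(p))=\sigma_{v,i}-\sigma_{v,i+1}-h$. The last assertion follows from (E1).
\end{proof}

\subsection{The twin of a point on a wall}

\begin{prop}\label{prop:twin}
Let $x=(\lambda,\chi)$ have type $(v,i,h)$, and assume that
\begin{equation}\label{eq:small}
\sigma_{v,1}+\dots+\sigma_{v,i}<h.
\end{equation}
Put $\alpha=\alpha_{v,i}$ and $\chi'=\chi\cdot(\theta\circ\alpha)^{-1}$. Then $x'=(\lambda,\chi')$ is a point of $\X^\circ$, of type $(v,i,h)$.
\end{prop}

We call $x'$ the \emph{twin} of $x$. It has the same Galois representation and the same weights $k_{w,a}$ as $x$, and
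\begin{equation}\label{eq:twin}
\delta'_{v,i}=z^h\delta_{v,i+1},\qquad\delta'_{v,i+1}=z^{-h}\delta_{v,i}.
\end{equation}
The other $\delta_{w,a}$ with $a\leq n$ are unchanged.

\begin{proof}
Let $P\supset B$ be the parabolic subgroup whose Levi factor $M$ has roots $\pm\alpha$, and let $\Sigma=J_P(\mathcal{S}[\lambda])$.
By \cite[Theorem 5.3]{HL} we have $J_B(\mathcal{S}[\lambda])=J_{B\cap M}(\Sigma)$.
So there is a non-zero $u\in\Sigma$, fixed by a compact open subgroup of the root group of $\alpha$, on which the Hecke action of the dominant elements of $T$ is given by $\chi$.
It is a highest weight vector for the Lie algebra of $M$. By \eqref{eq:coroot}, $\chi\circ\alpha^\vee=z^{h-1}|z|\theta$.

Let $Y$ be a root vector for $-\alpha$. If $Y^hu\neq0$, it is an eigenvector of the same kind with character $\chi\alpha^{-h}$ \cite[Proposition 4.4.4]{Em1}.
Then $(\lambda,\chi\alpha^{-h})$ is a point of $\X$ whose $i$-th partial sum of slopes is $\sigma_{v,1}+\dots+\sigma_{v,i}-h<0$, contrary to (E2). Hence $Y^hu=0$.

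There is a central surjection $\widetilde M=\GL_2(\Qp)\times T'\to M$ with $T'$ a split torus. It is an isomorphism if $i<n$, and comes from $\mathrm{PGL}_2\simeq\SO_3$ if $i=n$.
Twist $\Sigma$ by the character of $\widetilde M$ which turns $\chi$ into
\[ (\mathrm{diag}(a,b),t')\longmapsto a^{h-1}|a|\theta(a). \]
As $Y^hu=0$, the vector $u$ is now locally algebraic. It generates a representation $\Sym^{h-1}\otimes\tau$ with $\tau$ smooth.
Moreover $u$ is the tensor product of a highest weight vector and of a Hecke eigenvector of $\tau$ with character $|a|\theta(a)$.

By the adjunction for smooth Jacquet modules \cite[\S4.3]{Em1}, $\tau$ receives a non-zero map from a principal series whose unnormalized exponents are $|a|\theta(a)$ and $|a|\theta(b)$.
This principal series is irreducible since $\theta\neq|z|^{\pm1}$, so the map is injective. The two exponents are distinct since $\theta\neq1$, so each has an eigenvector.
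Their ratio is $(\theta\circ\alpha)^{-1}$. Left exactness of $J_{B\cap M}$, after undoing the twist, shows that $\chi'$ occurs in $J_{B\cap M}(\Sigma)$.

Finally \eqref{eq:twin} shows that $\kappa(x')\in\W^\circ$, and that $x'$ has type $(v,i,h)$ with $\theta$ replaced by $\theta^{-1}$.
\end{proof}

\section{Galois representations on the eigenvariety}

We use the following facts on $(\varphi,\Gamma)$-modules \cite{Col,KPX}.
\begin{itemize}
\item $\Hom(\Rob(\eta),\Rob(\eta'))$ is zero unless $\eta=z^m\eta'$ with $m\geq0$, in which case it is spanned by $t^m$.
\item If the weight of $\eta$ is not an integer, the cohomology of $\Rob(\eta)$ is one-dimensional and lies in degree $1$. The inclusions $t^m\Rob(\eta)\subset\Rob(\eta)$ then induce isomorphisms on cohomology.
\item If a submodule of an \'etale $(\varphi,\Gamma)$-module has determinant $\Rob(\eta)$, then $v_p(\eta(p))\geq0$. We call this the \emph{slope inequality}.
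\end{itemize}

\subsection{Semicontinuity}

Let $c(x)$ be the number of irreducible constituents of $V_x$, and let $b(x)=\dim H^2(G_{F,S},V_x)$.
If the weights $k_{v,1},\dots,k_{v,2n}$ are distinct, distributing them among the constituents defines a partition $\mathcal{P}_v(x)$ of $\{1,\dots,2n\}$.

\begin{lemm}\label{lemm:semicont}
Let $x\in\X^\circ$. For $y\in\X^\circ$ near $x$ we have $c(y)\leq c(x)$ and $b(y)\leq b(x)$. If the weights of $x$ at $v$ are distinct, then $\mathcal{P}_v(y)=\mathcal{P}_v(x)$ for all $y$ near $x$ with $c(y)=c(x)$.
\end{lemm}
\begin{proof}
Let $y_m\to x$. The constituents of the $V_{y_m}$ can be realized over the ring of integers of one finite extension of $\Qp$.
The group $G_{F,S}$ has finitely many continuous homomorphisms to any given finite group.
After passing to a subsequence we may therefore write $V_{y_m}=\bigoplus_{l=1}^cU_{m,l}$, where each $U_{m,l}$ is irreducible and converges uniformly, as an integral matrix representation, to some $U_l$.
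The semisimplification of $\bigoplus_l U_l$ is $V_x$, so $c\leq c(x)$.
If $c=c(x)$, the $U_l$ are the constituents of $V_x$, and the assertion on partitions follows from the continuity of the Sen polynomial.

Since $G_{F,S}$ has $p$-cohomological dimension at most $2$, the formation of $H^2$ of a lattice commutes with reduction modulo $p^e$.
Taking $e$ larger than the exponent of the torsion for the limit lattice gives $\dim H^2(U_{m,l})\leq\dim H^2(U_l)$ for large $m$.
Semisimplification does not decrease $\dim H^2$, whence $b(y_m)\leq b(x)$.
\end{proof}

\subsection{Irreducibility}

Call a subset of $\X^\circ$ \emph{stable} if membership of $x$ depends only on $V_x$. A stable set contains the twins of its points.
The next proposition adapts the arguments of \cite{BCsign} and \cite[\S4.2]{Tai}.

\begin{prop}\label{prop:irr}
Every non-empty stable open subset $\Omega$ of $\X^\circ$ contains a point $x$ with $V_x$ irreducible.
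\end{prop}
\begin{proof}
Shrink $\Omega$ to the stable open subset on which $c$ is minimal, and suppose that $c>1$ there. Fix $v|p$ and a generic $y\in\Omega$.
By self-duality $\mathcal{P}_v(y)$ is invariant under $a\mapsto2n+1-a$, so $1,\dots,n+1$ cannot lie in a single part.
Hence there are $i\leq n$ and a part $I$ with $i\notin I$ and $i+1\in I$.

Choose $x$ near $y$ of type $(v,i,h)$ with $h$ large, let $x'$ be its twin, and let $y'$ be a generic point near $x'$.
By Lemma \ref{lemm:semicont}, applied at $y$ and at $x'$, these four points have the same partition.
Let $U$ be the constituent of $V_{y'}$ corresponding to $I$.
The triangulation of (E5) induces one of $U$, whose parameters are a subsequence of the $\delta_{v,a}(y')$, each multiplied by a power of $z$.
The weights of $y'$ at $v$ are pairwise distinct modulo $\Z$. Comparing Sen weights shows that the parameters are exactly the $\delta_{v,a}(y')$, $a\in I$.
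The slope inequality and \eqref{eq:twin} now give
\[ 0\leq\sum_{a\in I,\ a\leq i+1}\sigma_{v,a}(y')=\sum_{a\in I,\ a<i}\sigma_{v,a}(y)+\sigma_{v,i}(y)-h, \]
which is false for large $h$.
\end{proof}

\section{Flags in local Galois cohomology}

In this section all points $x\in\X^\circ$ have $V_x$ irreducible.
On a small affinoid neighbourhood $\Uscr$ of such a point, the pseudocharacter is the trace of a representation on a free module $\mathcal{V}$ (Nyssen, Rouquier).
We write $D_v$ for the $(\varphi,\Gamma)$-module of $V_x$ at $v$, and $\mathcal{D}_v$ for that of $\mathcal{V}$.
The cohomology of a family of $(\varphi,\Gamma)$-modules is computed by a complex of projective modules of finite type in degrees $0,1,2$, compatibly with base change \cite[\S4.4]{KPX}.
The same is true for the local and global Galois cohomology of $\mathcal{V}$, and the two theories agree at $v$ \cite{Pot}.
In particular the dimensions of the cohomology groups of the fibres are upper semicontinuous.

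\subsection{The flag and its variation}

\begin{defi}
Let $1\leq j\leq n$ and $\eta=\delta_{v,1}\cdots\delta_{v,j}$. The index $(v,j)$ is \emph{regular at $x$} if
\begin{enumerate}
\item $\Hom(\Rob(\eta),\bigwedge^jD_v)$ has dimension one;
\item $D_v$ has a saturated submodule $D_{v,j}$ of rank $j$ and determinant $\Rob(\eta)$;
\item $H^0$ and $H^2$ vanish for $D_{v,j}$ and for $D_v/D_{v,j}$.
\end{enumerate}
In this case $D_{v,j}$ is unique by (1), and $W_{v,j}=H^1(D_{v,j})$ is a subspace of dimension $j$ of the $2n$-dimensional space $H^1(F_v,V_x)$. We put $D_{v,0}=0$ and $W_{v,0}=0$.
\end{defi}

The following is a variant of the global triangulation theorems of \cite{KPX,Liu}.

\begin{lemm}\label{lemm:vary}
If $(v,j)$ is regular at $x$, it is regular on a neighbourhood $\Uscr$ of $x$. There the spaces $W_{v,j}$ are the fibres of a subbundle of the vector bundle $H^1(F_v,\mathcal{V})$.
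\end{lemm}
\begin{proof}
The space in (1) has dimension at most one near $x$. It is non-zero at the very regular points, which are Zariski dense, so it has dimension one on a neighbourhood $\Uscr$.
As $\Uscr$ is reduced, the corresponding $H^0$ is a line bundle whose formation commutes with base change.
Shrinking $\Uscr$, we obtain a map $\iota:\Rob_\Uscr(\eta)\to\bigwedge^j\mathcal{D}_v$ which is non-zero on every fibre.

If the image of $\iota_y$ is not saturated, there is a non-zero map $\Rob(\eta_yz^{-m})\to\bigwedge^j\mathcal{D}_{v,y}$ with $m\geq1$.
The slope inequality bounds $m$ on $\Uscr$. No such map exists at $x$, by (1) and (2), so by semicontinuity none exists near $x$.
After shrinking $\Uscr$ again, the dual of $\iota$ is surjective on all fibres, hence surjective. So the image of $\iota$ is a direct summand as an $\Rob_\Uscr$-module.
It satisfies the Pl\"ucker relations at the very regular points, hence identically.
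It is therefore the determinant of a direct summand $\mathcal{D}_{v,j}$ of $\mathcal{D}_v$ of rank $j$, which is stable under $\varphi$ and $\Gamma$.

Condition (3) holds near $x$ by semicontinuity. The groups $H^1$ of $\mathcal{D}_{v,j}$, $\mathcal{D}_v$ and $\mathcal{D}_v/\mathcal{D}_{v,j}$ then form a short exact sequence of vector bundles, compatible with base change.
\end{proof}

\begin{lemm}\label{lemm:regular}
At a generic point all indices are regular. At a point of type $(v,i,h)$ all indices other than $(v,i)$ are regular, and $(v,i)$ is regular if \eqref{eq:small} holds.
\end{lemm}
\begin{proof}
We treat a point of type $(v,i,h)$ at the place $v$, which we drop from the notation. The other cases are the same, with no congruence between the weights.

Consider the triangulation of (E5). The multisets $\{k_a+m_a\}$ and $\{k_a\}$ are equal.
The $k_a$ are pairwise distinct modulo $\Z$, except within the pair $\{i,i+1\}$ and within the pair $\{2n-i,2n+1-i\}$.
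So $m_a=0$ outside these pairs, and $(m_i,m_{i+1})$ is $(0,0)$ or $(-h,h)$.
This gives (2) for $j\neq i$. Under \eqref{eq:small} the slope inequality excludes $(-h,h)$, which gives (2) for $j=i$.
Condition (3) holds because no weight is an integer.

For (1), filter $\bigwedge^jD$ by modules of rank one. It is enough to show that $I=\{1,\dots,j\}$ is the only set of $j$ indices with $\prod_{a\in I}\delta_a\in\eta z^\Z$.
Write $\sum_{a\in I}k_a\equiv\sum_{a\leq n}e_ak_a\bmod\Z$, where $e_a=1_I(a)-1_I(2n+1-a)$, so that $\sum|e_a|\leq j$.

If $i<n$, the vector $(e_a)$ differs from $(1,\dots,1,0,\dots,0)$, with $j$ ones, only in the positions $i$ and $i+1$, and it has the same sum $j$. So all $e_a$ are non-negative and $I\subset\{1,\dots,n\}$.
If $i=n$, it differs from that vector only in the last position, by an even integer.
In both cases the only other candidate is $I=\{1,\dots,i-1,i+1\}$, for $j=i$. It is excluded because $\theta\neq1$.
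\end{proof}

\subsection{Passing to the twin}

\begin{prop}\label{prop:move}
Let $x$ have type $(v,i,h)$ and satisfy \eqref{eq:small}. Denote with a prime the objects attached to its twin $x'$.
\begin{enumerate}
\item Every $(w,j)\neq(v,i)$ is regular at $x$ and at $x'$, and $W'_{w,j}=W_{w,j}$.
\item Suppose moreover that
\begin{equation}\label{eq:steep}
\sigma_{v,1}+\dots+\sigma_{v,i-1}+\sigma_{v,i+1}<0
\end{equation}
at $x$. Then $(v,i)$ is regular at $x$ and at $x'$, and $W_{v,i}\cap W'_{v,i}=W_{v,i-1}$.
\item If $h$ is large enough in terms of the slopes of $x$, then $x'$ satisfies \eqref{eq:steep}.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:twin}, the character $\delta_{w,1}\cdots\delta_{w,j}$ is the same at $x$ and $x'$ for $(w,j)\neq(v,i)$. So (1) follows from Lemma \ref{lemm:regular} and the uniqueness of $D_{w,j}$.
Assertion (3) follows from $\sigma'_{v,i+1}=\sigma_{v,i}-h$.

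For (2) we drop $v$. Inequality \eqref{eq:steep} at $x$ is exactly \eqref{eq:small} at $x'$, so $i$ is regular at both points.
Let $D_\bullet$ be the triangulation at $x$ used in Lemma \ref{lemm:regular}, and consider
\[ f:\ D'_i/D_{i-1}\simeq\Rob(z^h\delta_{i+1})\longrightarrow D/D_i. \]
It is non-zero, since otherwise $D'_i=D_i$ and $\theta=1$.
The graded pieces of $D/D_{i+1}$ have weights which are not congruent to $k_{i+1}$ modulo $\Z$. So $f$ lands in $D_{i+1}/D_i=\Rob(\delta_{i+1})$, and its image is $t^h\Rob(\delta_{i+1})$.
As no weight is an integer, $f$ induces an injection
\[ W'_i/W_{i-1}\hookrightarrow H^1(D/D_i)=H^1(D)/W_i. \qedhere \]
\end{proof}

\section{Selmer groups}

\subsection{Two Lagrangian subspaces}

Call $x\in\X^\circ$ \emph{good} if $V_x$ is irreducible and $H^0(F_w,V_x)=0$ for all $w\in S$. The good points form a stable open set.
At a good point, the pairing $V_x\times V_x\to\Qpbar(1)$ is unique up to a scalar and can be chosen continuously in $x$, locally.
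It is alternating at the very regular points, hence at all good points.
So the sum of the local cup products is a non-degenerate symmetric form on the $2nd$-dimensional space
\[ H_x=\bigoplus_{v|p}H^1(F_v,V_x). \]
By \S\ref{sec:arthur}, the image $L_x$ of $H^1(G_{F,S},V_x)$ in $H_x$ is Lagrangian. If the indices $(v,n)$ are regular at $x$, put
\[ \Lambda_x=\bigoplus_{v|p}W_{v,n},\qquad\rho(x)=\dim(L_x\cap\Lambda_x). \]
The subspace $\Lambda_x$ is Lagrangian too. Indeed, at a generic point a comparison of weights gives $\Hom(D_{v,n},D_{v,n}^\vee(1))=0$, so $D_{v,n}$ is isotropic. The general case follows by continuity.

For $0\leq j\leq n$ we also put, whenever the indices involved are regular,
\[ \rho_{v,j}(x)=\dim\Big(L_x\cap\big(W_{v,j}\oplus\bigoplus_{w\neq v}W_{w,n}\big)\Big). \]
Thus $\rho_{v,n}=\rho$, and $\rho_{v,j-1}\leq\rho_{v,j}\leq\rho_{v,j-1}+1$ at the generic points and points of type $(w,i,h)$ where both sides are defined.

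\begin{lemm}\label{lemm:rho}
Let $\Omega\subset\X^\circ$ be an open set of good points on which $b$ is constant.
\begin{enumerate}
\item Each $\rho_{v,j}$ is defined on an open subset of $\Omega$, and is upper semicontinuous there. The parity of $\rho$ is locally constant.
\item If $x\in\Omega$ is very regular and $\rho(x)$ is defined, then
\[ \dim H^1_f(F,V_x)=\rho(x)+b(x). \]
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Locally the global cohomology is computed by a complex of finite free modules. On $\Omega$ its fibres have $H^0=0$ and $H^2$ of constant dimension, so its differentials have constant rank.
The spaces $H^1(G_{F,S},V_x)$ therefore form a continuous vector bundle on $\Omega$.
The localization map has constant rank $nd$, so $L_x$ varies continuously. So do the $W_{v,j}$, by Lemma \ref{lemm:vary}, and semicontinuity follows.
The parity of the dimension of the intersection of two Lagrangians of a quadratic space records whether they lie in the same component of the orthogonal Grassmannian. It is therefore locally constant.

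(2) The Hodge--Tate weights of $D_{v,n}$ are $n$ of the numbers $k_{v,a}$, with sum $k_{v,1}+\dots+k_{v,n}$. So they are the $n$ largest, which are positive, while the others are $\leq0$.
By the dimension formula for $H^1_f$ \cite[\S1.4]{Ben}, both $H^1_f(D_{v,n})$ and $H^1_f(F_v,V_x)$ have dimension $n$.
The first is thus all of $W_{v,n}$, and it is contained in the second. Hence $W_{v,n}=H^1_f(F_v,V_x)$.
There is no local condition at the other places of $S$, so the image of $H^1_f(F,V_x)$ in $H_x$ is $L_x\cap\Lambda_x$. The kernel has dimension $b(x)$ by \S\ref{sec:arthur}.
\end{proof}

\subsection{Main result}

\begin{prop}\label{prop:key}
Let $\Omega\subset\X^\circ$ be a non-empty stable open set of good points on which $b$ is constant. For $r\in\{0,1\}$ there is a non-empty open subset of $\Omega$ on which $\rho=r$.
\end{prop}
\begin{proof}
All points below are taken in $\Omega$.
When we choose a point near another one, we take it close enough for the slopes to agree and for the inequalities of semicontinuity to hold.
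We always take $h$ large enough for \eqref{eq:small} and for Proposition \ref{prop:move}(3). Lemma \ref{lemm:dense} allows these choices.

Let $m$ be the minimum of $\rho$ on the generic points. By semicontinuity, $\rho\geq m$ wherever it is defined. We suppose that $m>0$ and derive a contradiction.

Call a triple $(y,v,i)$, with $1\leq i\leq n$, \emph{admissible} if $y$ is generic, $\rho(y)=m$ and $\rho_{v,i-1}(y)<m$.
Admissible triples with $i=1$ exist, because a non-zero element of $L_y\cap\Lambda_y$ has a non-zero component at some $v$.
Choose an admissible triple with $i$ maximal.

\emph{Step 1: we may assume that $y$ satisfies \eqref{eq:steep}.}
Take $x$ near $y$ of type $(v,i,h)$, and a generic $y'$ near its twin $x'$. Then $y'$ satisfies \eqref{eq:steep}. By Proposition \ref{prop:move}(1),
\[ \rho_{v,i-1}(y')\leq\rho_{v,i-1}(x')=\rho_{v,i-1}(x)\leq\rho_{v,i-1}(y)<m. \]
If $i<n$ we have in the same way $\rho(y')\leq\rho(x')=\rho(x)\leq m$. If $i=n$ we have $\rho(y')\leq\rho_{v,n-1}(y')+1\leq m$.
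So $(y',v,i)$ is admissible, and we replace $y$ by $y'$.

Now choose a new point $x$ near $y$ of type $(v,i,h)$, with twin $x'$.
By Proposition \ref{prop:move}(2) all indices are regular at $x$ and $x'$, and $W_{v,i}\cap W'_{v,i}=W_{v,i-1}$.
We have $\rho(x)=m$ and $\rho_{v,i-1}(x)<m$. Put $Q=L_x\cap\Lambda_x$.

\emph{Step 2: the case $i<n$.}
Generic points near $x$ have $\rho=m$. By the maximality of $i$ they have $\rho_{v,i}=m$.
Semicontinuity gives $\rho_{v,i}(x)=m$, which means that the $v$-component of every element of $Q$ lies in $W_{v,i}$.
Since $L_{x'}=L_x$ and $\Lambda_{x'}=\Lambda_x$, we obtain
\[ \rho_{v,i}(x')=\dim\{\xi\in Q\mid\xi_v\in W_{v,i}\cap W'_{v,i}\}=\rho_{v,i-1}(x)<m, \]
while $\rho(x')=m$. For a generic $y'$ near $x'$ the triple $(y',v,i+1)$ is then admissible, a contradiction.

\emph{Step 3: the case $i=n$.}
Here $\Lambda_0=\Lambda_x\cap\Lambda_{x'}$ equals $W_{v,n-1}\oplus\bigoplus_{w\neq v}W_{w,n}$, and has codimension one in both Lagrangians.
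As $\rho_{v,n-1}(x)<m$, some $\xi\in Q$ is not in $\Lambda_0$, and $\Lambda_x$ is spanned by $\Lambda_0$ and $\xi$.
Let $\xi'\in L_x\cap\Lambda_{x'}$. It is orthogonal to $\xi$ because $L_x$ is isotropic, and to $\Lambda_0$ because $\Lambda_{x'}$ is isotropic.
Hence $\xi'\in\Lambda_x^\perp=\Lambda_x$, and so $\xi'\in\Lambda_0$.
This gives $\rho(x')=\rho_{v,n-1}(x)<m$, again a contradiction.

Therefore $m=0$, and semicontinuity gives the proposition for $r=0$.

\emph{Step 4: the case $r=1$.}
Fix $v$ and a generic $y$ with $\rho(y)=0$. The construction of Step 1, with $i=n$, gives a generic $y'$ satisfying \eqref{eq:steep} and $\rho_{v,n-1}(y')=0$.
Let $x$ be near $y'$ of type $(v,n,h)$, with twin $x'$.
Then $\rho_{v,n-1}$ vanishes at $x$ and $x'$, so $\rho(x)\leq1$ and $\rho(x')\leq1$.
The Lagrangians $\Lambda_x$ and $\Lambda_{x'}$ meet in codimension one, so they lie in different components of the orthogonal Grassmannian.
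Thus $\rho(x)$ and $\rho(x')$ have different parities, and one of them equals $1$.
By Lemma \ref{lemm:rho}(1), $\rho=1$ on a neighbourhood of that point.
\end{proof}

\begin{theo}\label{theo:main}
Let $\pi$ be an automorphic representation of $\Galg$ with non-zero invariants under $K^p$ and under an Iwahori subgroup at each place above $p$. Let $N\geq1$ and $r\in\{0,1\}$.
There are infinitely many $\Pi'\in\Acal(K^p)$ such that:
\begin{itemize}
\item $V_{\Pi'}$ is irreducible and $\Tr V_{\Pi'}\equiv\Tr V_\pi\bmod p^N$;
\item $\dim H^1_f(F,V_{\Pi'})=r+\dim H^1_\str(F,V_{\Pi'})$;
\item $\dim H^1_\str(F,V_{\Pi'})\leq\dim H^2(G_{F,S},V_\pi)$.
\end{itemize}
\end{theo}

By \eqref{eq:PT}, this contains Theorem \ref{theo:A}.

\begin{proof}
An unramified exponent of $\bigotimes_{v|p}\pi_v$ gives a point $x_0\in\X^\circ$ with $V_{x_0}=V_\pi$. The set
\[ \Omega_0=\{x\in\X^\circ\mid\Tr V_x\equiv\Tr V_\pi\bmod p^N,\ b(x)\leq b(x_0)\} \]
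is stable. It is open by the compactness of $G_{F,S}$ and Lemma \ref{lemm:semicont}.
By Proposition \ref{prop:irr} it contains a point with irreducible Galois representation. By Lemmas \ref{lemm:semicont} and \ref{lemm:dense} it contains a very regular such point, which is good by \S\ref{sec:arthur}.

Let $\Omega$ be the set of good points of $\Omega_0$ at which $b$ is minimal among the good points of $\Omega_0$. It is non-empty, stable and open.
By Proposition \ref{prop:key} and Lemma \ref{lemm:dense}, it contains very regular points $x$ of arbitrarily large weight with $\rho(x)=r$.
By (E3) and \S\ref{sec:arthur}, each of them comes from some $\Pi'\in\Acal(K^p)$. We conclude with Lemma \ref{lemm:rho}(2) and \eqref{eq:PT}.
\end{proof}

\subsection{The case of level one}\label{sub:levelone}

We prove Theorem \ref{theo:B}. Take $F=\Q$, $K^p$ hyperspecial at every place, and $S=\{p\}$, with $p$ regular.
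The ring $\Z[\mu_p,1/p]$ has no $p$-torsion in its class group. It has none in its Brauer group either, as there is a single prime above $p$.
So $H^2(\Z[\mu_p,1/p],\mu_p)=0$, and therefore $H^2(G_{\Q,S},\mathbb{F}_p(a))=0$ for all $a$.
By d\'evissage and Nakayama's lemma, $H^2(G_{\Q,S},V)=0$ for every $V$ whose residual constituents are powers of the cyclotomic character.

For the first assertion, apply Theorem \ref{theo:main} to the trivial representation $\pi$ of $\Galg$, for which $V_\pi=\bigoplus_{a=1-n}^n\Qpbar(a)$.

For the second, $\Sym^{2n-1}f$ is cuspidal automorphic by \cite{NT}. It is regular algebraic, of symplectic type and of level one, so it lies in $\Acal(K^p)$.
The primes $3,5,7$ are regular. For these primes the mod $p$ representation of $f$ is a sum of powers of the cyclotomic character, since there is no cusp form of level one and weight at most $p+1$.
So $H^2(G_{\Q,S},V_{\Sym^{2n-1}f})=0$, and Theorem \ref{theo:main} applies again. \qed

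\end{document}
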